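\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Le}{Lemma}
\newtheorem{Df}{Definition}
\newtheorem{Ex}{Example}
\def\s{\sigma}
\def\r{\rho}
\def\ot{\otimes}
\def\op{\oplus}
\def\ov{\overline}
\def\fs{\mathfrak s}
\def\fl{\mathfrak l}
\def\fh{\mathfrak h}
\def\fr{\mathfrak r}
\def\fz{\mathfrak z}
\def\End{\mathrm{End}}
\def\Der{\mathrm{Der}}
\newcommand{\fm}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Perfect Lie algebras with triality\\[2mm] and three copies of $sl_2$.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{ABSTRACT}

We give a short proof of Grishkov's structure theorem for perfect finite
dimensional Lie algebras with triality in characteristic 0. The algebra is
decomposed under three commuting copies of $sl_2$. The triality identity,
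applied to weight vectors, allows only one constituent on which several copies
act, and the Jacobi identity then gives the multiplication table. The theory of
Malcev algebras is not used. We also show that the original statement needs a
normality assumption, which is implicit in its proof.

\section{Introduction.}

Groups with triality go back to the work of Glauberman \cite{Gl} and Doro
\cite{Do} on Moufang loops. Their linear counterpart was considered by Mikheev
\cite{Mi} and studied systematically by Grishkov \cite{G}. Let $S=S_3$ be
generated by $\s=(12)$ and $\r=(123)$. A Lie algebra $A$ on which $S$ acts by
automorphisms is a {\em Lie algebra with triality} if
\begin{equation}\label{tri}
x+x^{\r}+x^{\r^2}=x^{\s}+x^{\s\r}+x^{\s\r^2}\qquad(x\in A).
\end{equation}
This says that the sign representation does not occur in $A$. Thus
$A=A_0\op A_2$, where $A_0$ is the space fixed by $\r$, which is also fixed by
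$S$, and $A_2$ is a sum of irreducible 2-dimensional modules. The basic examples
are the simple algebra $D_4$ with its diagram automorphisms and the direct sum
$T(H)=H_1\op H_2\op H_3$ of three copies of a Lie algebra $H$, permuted by $S$.
Algebras isomorphic to invariant subalgebras of some $T(H)$ are {\em standard}.

We use the terminology of \cite{G}. The subalgebra generated by $A_2$ is the
ideal $A_2\op[A_2,A_2]_0$. Let $K(A)$ be its quotient by the elements of
$[A_2,A_2]_0$ that commute with $A_2$. The algebra $A$ is {\em normal} if
$A=K(A)$, and {\em trivial} if $K(A)\simeq K(P)$ for a standard algebra $P$.
Let $B_0$ be the commutative unital algebra with generators $a_{ij}=-a_{ji}$
($i,j\geq1$) and relations
\begin{equation}\label{pl}
a_{ij}a_{lp}+a_{jl}a_{ip}+a_{li}a_{jp}=0,
\end{equation}
and let $R$ be obtained from $B_0$ by inverting all $a_{ij}$ with $i\neq j$.
A homomorphic image of an invariant subalgebra of $R\ot D_4$ is said to be
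{\em of type $D_4$}. The main result of \cite{G} (Theorem 1, made precise in
Theorem 5 of that paper) takes the following form.

\begin{Th}
Let $A$ be a finite dimensional perfect Lie algebra with triality over an
algebraically closed field of characteristic $0$, generated by $A_2$. Then $A$
has a trivial invariant ideal $I$ such that $A/I$ is of type $D_4$. The ideal
$I$ contains the centre $\fz(A)$, and $I/\fz(A)$ is standard.
\end{Th}

The complete statement, with the $T$-centre and one universal algebra $F$, is
Theorem 2 below. It differs from the printed one in a way that cannot be avoided.
The proof in \cite{G} passes from $A$ to a Malcev algebra, takes that algebra to
be perfect, and then returns to $A$. These steps are valid for normal $A$, and
for normal $A$ our Theorem 2 contains all of \cite[Theorem 5]{G}. For arbitrary
perfect $A$, both parts of \cite[Theorem 5]{G} are false (Examples 2 and 3).
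Likewise the ideal in Theorem 1 need not be standard before the centre is
factored out (Example 4).

The argument of \cite{G} rests on a functorial correspondence with Malcev
algebras and on an earlier structure theorem for perfect Malcev algebras, quoted
there as Theorem 4. We use neither. One observation on weights (Lemma 2) replaces
both the classification of simple algebras with triality and the description of
non-Lie Malcev modules, due to Carlsson \cite{Ca}. The coordinates that we obtain
are known ones: a commutative algebra and a module with a Pl\"ucker form. They
occur in \cite{G}, in L\'opez Sol\'{\i}s's theorem \cite{LS} on Malcev algebras
of Filippov's variety $\mathcal H$ containing $sl_2$, and in the work of Grishkov
and Shestakov \cite{GS}, where the free objects are described through
Grassmannians. Writing a bracket in terms of several copies of $sl_2$ follows
Elduque \cite{El} and Cunha and Elduque \cite{CE}. Modules with triality for
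groups were studied by Grishkov and Zavarnitsine \cite{GZ}.

In the third section we recall the $T$-centre and find a copy of $T(sl_2)$ in
$A$. In the fourth we decompose $A$ under this copy and compute the
multiplication. In the fifth we construct $F$ and prove the theorem. The last
section contains the counterexamples and is not needed for the proof.

The field $k$ is algebraically closed of characteristic $0$, and $\xi\in k$ is a
primitive cube root of unity. Homomorphisms of algebras with triality commute
with $S$. Besides textbook Lie theory, the proof uses two classical facts. A
finite group of automorphisms of a finite dimensional Lie algebra leaves some
Levi factor invariant \cite{Mo,Ta}. An automorphism of finite order of a
semisimple Lie algebra leaves invariant a Borel subalgebra and a Cartan
subalgebra inside it \cite[Theorem 7.5]{St}.

\section{The $T$-centre and the weights.}

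For a Lie algebra with triality $A$ put $M=M(A)=\{a\in A\mid a^\r=\xi a\}$ and
write $\ov a=a^\s$. Then $A_2=M\op\ov M$, and $M$ is an anticommutative algebra
with the product $ab=[a,b]^\s$. (It is the Malcev algebra of \cite{Mi,G}, but we
do not need the Malcev identity.) Clearly $M(A/I)=M(A)/M(I)$ for an invariant
ideal $I$. For a Lie algebra $H$, the map
$$
g\mapsto\hat g=\xi^2g_1+\xi g_2+g_3
$$
is an isomorphism of algebras $H\to M(T(H))$. Put
$$
J(a,b,c)=(ab)c+(bc)a+(ca)b,\qquad L(M)=\{n\in M\mid J(n,M,M)=0\}.
$$
The space $L(M)$ is the {\em Lie centre} of $M$.

\begin{Df}
The $T$-centre of $A$ is $L(A)=L(A)_2\op[L(A)_2,A_2]_0$, where
$L(A)_2=L(M)\op\ov{L(M)}$.
\end{Df}

This agrees with \cite[Definition 6]{G}. There $L(A)_2$ is the $S$-module
generated by those $x=x^\s\in A_2$ for which
$$
[[x,y]_2,y]_2-[[x,y^\s]_2,y^\s]_2-[x,[y,y^\s]_2]_2
$$
vanishes for all $y\in A_2$. For $x=n+\ov n$ and $y=a+\ov b$ with $n,a,b\in M$,
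this expression equals $J(n,a,b)-\ov{J(n,a,b)}$.

The next lemma is known \cite{Mi,G}; we include its short proof.

\begin{Le}
The algebra $K(A)$ depends only on the algebra $M(A)$. If $M(A)$ is a Lie
algebra, then $A$ is trivial.
\end{Le}
{\bf Proof.}
The elements $D(a,b)=[a,\ov b]$ with $a,b\in M$ span $[A_2,A_2]_0$. They are
fixed by $\s$, so $D(a,b)=-D(b,a)$. The Jacobi identity for $a,b,\ov c$ reads
$$
(ab)c+[D(b,c),a]+[D(c,a),b]=0.
$$
Together with its two cyclic shifts it gives
$2[D(a,b),c]=(ab)c-(bc)a-(ca)b$. So $M$ determines the action of $D(a,b)$ on
$A_2$, and hence it determines $K(A)$. If $M$ is a Lie algebra, then
$M\simeq M(T(M))$, and so $K(A)\simeq K(T(M))$. $\Box$

\begin{Le}
Let $\fh$ be an invariant abelian subalgebra acting diagonalizably on $A$, and
let $\lambda$ be a weight not fixed by $\r$. Then $\lambda$ is fixed by a
transposition, and this transposition is the identity on the weight space of
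$\lambda$.
\end{Le}
{\bf Proof.}
Take $x\neq0$ of weight $\lambda$ in (\ref{tri}). The component of weight
$\lambda$ on the left is $x$. Hence some transposition $\tau$ fixes $\lambda$. It
is unique because $\r$ moves $\lambda$, so the component on the right is
$x^\tau$. $\Box$

\medskip
Let $U$ be a 2-dimensional space and $\fs=sl(U)$.

\begin{Le}
Let $\fl$ be a finite dimensional semisimple Lie algebra with triality, and let
$\fl'$ be the sum of its minimal invariant ideals on which $S$ acts
non-trivially. There is a homomorphism $T(\fs)\to\fl'$ whose image generates
$\fl'$ as an ideal.
\end{Le}
{\bf Proof.}
It suffices to find a non-zero homomorphism into each of these minimal ideals
and to take the sum. So let $\fl$ be one of them. Choose a $\r$-invariant Borel
subalgebra and a $\r$-invariant Cartan subalgebra $\fh$ in it. The element of
$\fh$ on which every simple root takes the value 1 is fixed by $\r$, hence by
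$S$. Therefore $S$ preserves its centralizer $\fh$ and permutes the simple roots.

If $\r$ fixes a simple root $\alpha$, then $S$ fixes its coroot. So $S$ acts on
the lines $\fl_{\pm\alpha}$, necessarily trivially. As these lines generate
$\fl$, some simple root is moved by $\r$. Let $\alpha_1,\alpha_2,\alpha_3$ be its
orbit under $\r$. A Dynkin diagram has no triangles, so these roots are pairwise
non-adjacent and the three corresponding copies of $sl_2$ commute. By Lemma 2,
each copy is fixed pointwise by a transposition. Their sum is therefore a copy
of $T(\fs)$. $\Box$

\section{Decomposition under three copies of $sl_2$.}

In this section $A$ is a finite dimensional Lie algebra with triality, with a
fixed homomorphism $T(\fs)=\fs_1\op\fs_2\op\fs_3\to A$. Let $A'$ be the ideal of
$A$ generated by the image. Choose a basis $u_+,u_-$ of $U$ and let $e,h,f$ be the
standard basis of $\fs$, so that $hu_\pm=\pm u_\pm$, $eu_-=u_+$, $fu_+=u_-$.
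Weights are triples of eigenvalues of $h_1,h_2,h_3$.

Let $Z$ be the centralizer of the image of $T(\fs)$. Let $P_i$ be the sum of the
non-trivial irreducible $T(\fs)$-submodules of $A$ on which only $\fs_i$ acts. Let
$Q=U^{\ot3}\ot E$ be the sum of the submodules isomorphic to $U\ot U\ot U$, where
$E$ is the multiplicity space. We write $x_{++-}$ for
$u_+\ot u_+\ot u_-\ot x$, and so on. Put
$$
A^+=Z\op P_1\op P_2\op P_3,\qquad G_i=P_i+[P_i,P_i],\qquad G=G_1+G_2+G_3,
$$
$$
I=\{a\in A^+\mid[a,Q]=0\}.
$$

\begin{Prop}
(i) $A=A^+\op Q$ is a ${\mathbb Z}/2$-grading, the $G_i$ are pairwise commuting
ideals of $A^+$, $I$ is an invariant ideal of $A$, and $A'=G+Q+[Q,Q]$.

(ii) The group $S$ acts on $Q$ by permuting the factors $U$. The transposition
$(23)$ is the identity on $G_1$. Also $Z\cap A_2\subseteq I$.

(iii) If $A'=A$, then $M(A^+)$ is a Lie algebra.

(iv) If $M(A^+)$ is a Lie algebra, then $M(I)\subseteq L(M)$.
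\end{Prop}
{\bf Proof.}
(i) By Lemma 2, every weight has two equal coordinates. Consider an irreducible
submodule with highest weight $(m_1,m_2,m_3)$ on which at least two of the
$\fs_i$ act non-trivially, say $m_1\geq m_2\geq m_3$ and $m_2>0$. Each
$(j,-m_2,m_3)$ with $j=m_1,m_1-2,\dots,-m_1$ is a weight, and $-m_2\neq m_3$. So
every such $j$ equals $-m_2$ or $m_3$, which forces $m_1=m_2=m_3=1$. Thus
$A=A^+\op Q$.

The bracket is a homomorphism of $T(\fs)$-modules, and $Z$ preserves each
summand. For $i\neq j$ no constituent of $P_i\ot P_j$ occurs in $A$, so
$[P_i,P_j]=0$. Looking at the action of the other two copies of $\fs$, we get
$[P_i,P_i]\subseteq P_i+Z$ and $[P_i,Q]\subseteq Q$. All weights of $[Q,Q]$ are
even, so $[Q,Q]\subseteq A^+$. These rules give the assertions on the grading, on
$G_i$ and on $I$. They also show that $G+Q+[Q,Q]$ is an ideal. It contains the
image of $T(\fs)$ and lies in $A'$, so it equals $A'$.

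(ii) The group $S$ acts on $U^{\ot3}\ot E$ by permutations, tensored with a
representation on $E$. By Lemma 2, $\s$ fixes every $x_{++-}$. So $\s$ is trivial
on $E$, and so is $S$, which is generated by the conjugates of $\s$. Now $Z$ acts
on $Q$ through $\End(E)$, on which $S$ is trivial. Hence $Z\cap A_2$ acts as zero.
Finally, $P_1$ is generated under $\fs_1$ by vectors of weights $(m,0,0)$ with
$m>0$. By Lemma 2 these are fixed by $(23)$, and so is $\fs_1$.

(iii) Let $\omega$ be the alternating form on $U$ with $\omega(u_+,u_-)=1$. Up to
a scalar, the only invariant bilinear form on $U^{\ot3}$ is $\omega^{\ot3}$, and
it is $S$-invariant. By (ii), the $Z$-components of the elements of $[Q,Q]$ are
therefore fixed by $S$. If $A'=A$, it follows that $A^+\subseteq G+A_0$, so
$M(A^+)=M(G)$. By (i) and (ii), $G$ is a homomorphic image of $T(G_1)$. Hence
$M(G)$ is a homomorphic image of the Lie algebra $G_1$.

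(iv) Let $n\in M(I)$, and let $a,b\in M$ be homogeneous for the grading. If
$a,b\in A^+$, then $J(n,a,b)=0$ by hypothesis. Otherwise each of the three terms
of $J(n,a,b)$ vanishes, because $I$ is an ideal commuting with $Q$ and with
$[Q,Q]$. $\Box$

\medskip
Passing to $A/I$ does not change $Q$ and makes the action of the even part on $Q$
faithful. So we next consider the case $I=0$.

\begin{Df}
A Pl\"ucker pair $(C,E)$ consists of a commutative associative unital
$k$-algebra $C$ and a $C$-module $E$ with an alternating $C$-bilinear form
$E\times E\to C$ such that
\begin{equation}\label{pp}
\fm xy z+\fm yz x+\fm zx y=0.
\end{equation}
\end{Df}

For $u,v\in U$ define $u\circ v\in\fs$ by
$(u\circ v)w=\omega(w,u)v+\omega(w,v)u$. Then $u_+\circ u_-=h$ and
$u_-\circ u_-=2f$.

\begin{Prop}
Suppose that $I=0$. Then $L(M)=0$, and $A'$ is the subalgebra generated by $A_2$.
There is a Pl\"ucker pair $(C,E)$ with $C\subseteq\End(E)$ such that
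\begin{equation}\label{dec}
A'=T(\fs\ot C)\op d(E,E)\op(U^{\ot3}\ot E),
\end{equation}
where $d(E,E)$ is the span of the $C$-linear operators
\begin{equation}\label{d}
d(x,y):z\mapsto2\fm zy x-\fm xy z.
\end{equation}
The first two summands are commuting subalgebras, acting on the third in the
natural way. For $v=v^1\ot v^2\ot v^3$ and $w=w^1\ot w^2\ot w^3$,
\begin{equation}\label{br}
[v\ot x,w\ot y]=\sum_{i=1}^3\prod_{j\neq i}\omega(v^j,w^j)\,
(v^i\circ w^i)_i\ot\fm xy+\prod_{j=1}^3\omega(v^j,w^j)\,d(x,y).
\end{equation}
\end{Prop}
{\bf Proof.}
We regard $A^+$ as a subalgebra of $\End(Q)=\End(U)^{\ot3}\ot\End(E)$. Then
$Z\subseteq\End(E)$ and $P_i=\fs_i\ot C$ for a subspace $C\subseteq\End(E)$
containing 1. By symmetry under $S$, this subspace does not depend on $i$. Since
$[P_1,P_2]=0$, the elements of $C$ commute. Hence
$[s_1\ot c,s'_1\ot c']=[s,s']_1\ot cc'$, and $C$ is closed under products. Thus
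$G=T(\fs\ot C)$.

We have $U\ot U\simeq\fs\op k$, with projections $\circ$ and $\omega$. So
invariance under $T(\fs)$ and $S$ forces the bracket on $Q$ to have the form
(\ref{br}), for some $k$-bilinear maps $\fm{\ }{\ }:E\times E\to C$ and
$d:E\times E\to Z$. By anticommutativity, the first is alternating and the second
is symmetric. In particular,
$$
[x_{+++},y_{---}]=(h_1+h_2+h_3)\ot\fm xy+d(x,y),
$$
$$
[z_{++-},y_{---}]=2f_3\ot\fm zy,\qquad[x_{+++},z_{++-}]=0.
$$
The Jacobi identity for these three elements gives
$\fm xy z+d(x,y)z=2\fm zy x$, which is (\ref{d}). The equality
$d(x,y)z=d(y,x)z$ is then exactly (\ref{pp}). Applying $h_1\ot c$ and $h_3\ot c$
to the second bracket, we get
$$
\fm{cz}y-\fm z{cy}=0,\qquad\fm{cz}y+\fm z{cy}=2c\fm zy.
$$
So the form is $C$-bilinear, and $d(x,y)$ commutes with $C$. Now (\ref{dec})
follows from $A'=G+Q+[Q,Q]$.

By Proposition 1(ii), $Z\subseteq A_0$, so $A_2\subseteq A'$. Conversely, the
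subalgebra generated by $A_2$ is an ideal. It contains the image of $T(\fs)$,
because $T(\fs)$ is generated by $T(\fs)_2$. Hence it is $A'$.

It remains to compute $L(M)$. We have $M=(\fs\ot C)\op(W\ot E)$, where
$\fs\ot C$ is embedded by $a\mapsto\hat a$ and $W$ is the $\xi$-eigenspace of $\r$
in $U^{\ot3}$. Under the diagonal copy of $\fs$, which commutes with $S$, the
module $W$ is isomorphic to $U$. Its highest vector is
$w=\xi^2w_1+\xi w_2+w_3$, where $w_i$ has $u_-$ in place $i$ and $u_+$ elsewhere.
The map $(s,w')\mapsto(\hat sw')^\s$ from $\fs\times W$ to $W$ is
$\fs$-invariant, so it is a multiple of the action of $\fs$. Since
$\hat hw_i=-2\xi^{-i}w_i$, we have $(\hat hw)^\s=-2w$, and the multiple is $-2$.
Thus $am=-2a(m)$ for $a\in\fs\ot C$ and $m\in W\ot E$, where $a(m)$ is the natural
action. Consequently
$$
J(a,b,m)=(ab)m-a(bm)+b(am)=-6[a,b](m)\qquad(a,b\in\fs\ot C).
$$
The space $L(M)$ is graded. If $m\in L(M)$, then $\fs=[\fs,\fs]$ kills $m$, so
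$m=0$. If $a\in L(M)$, then $[a,\fs]$ acts as zero on the faithful module
$W\ot E$, so $a=0$. $\Box$

\begin{Ex}\rm
Let $A=D_4$, with $T(\fs)$ given by the three end nodes of the diagram. The 16
roots with coefficient $\pm1$ at the central node have weights $(\pm1,\pm1,\pm1)$,
and the highest root has weight 0. So $\dim E=2$ and $P_i=\fs_i$. By simplicity
$I=0$ and $A'=A$. The form is non-zero, since otherwise $Q$ would be an abelian
ideal. Thus $D_4$ corresponds to the pair $(k,k^2)$ with the form $\det$. By
extension of scalars, (\ref{dec})--(\ref{br}) describe $R\ot D_4$ in terms of the
pair $(R,R^2)$.
\end{Ex}

\section{Applications to perfect Lie algebras with triality.}

We construct $F$ from a Pl\"ucker pair inside $(R,R^2)$. Put
$$
y_i=(a_{2i}/a_{24},\,a_{4i})\in R^2\quad(i\geq1),\qquad
t_j=a_{2j}/a_{23}\quad(j=5,7,9,\dots).
$$
By (\ref{pl}), $\det(y_i,y_j)=a_{ij}$. Let $C_0$ be the unital subalgebra of $R$
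generated by the $t_j$ and the $a_{ij}$ with $i,j$ even. Let $E_0$ be the
$C_0$-span of the $y_i$ with $i$ even. The next lemma is proved by the classical
straightening argument (compare \cite[Section 3.1]{Stu} and \cite{GS}).

\begin{Le}
For every finite dimensional Pl\"ucker pair $(C,E)$ there are surjective linear
maps $C_0\to C$ and $E_0\to E$ preserving the product, the module structure and
the form.
\end{Le}
{\bf Proof.}
Choose elements $c_5,c_7,\dots$ spanning $C$ and $x_2,x_4,\dots$ spanning $E$.
Consider formal monomials in the $t_j$ and in symbols $[ij]$, where $i<j$ lie in
$\{1,2,4,6,\dots\}$ and the index 1 occurs at most once. Evaluate them in $(C,E)$
by
$$
t_j\mapsto c_j,\qquad[1j]\mapsto x_j,\qquad[ij]\mapsto\fm{x_i}{x_j}\quad(i>1),
$$
and in $(C_0,E_0)$ in the same way, using $t_j$ and $y_i$. We must show that every
linear relation between the values in $C_0$, or in $E_0$, also holds in $(C,E)$.

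By (\ref{pp}), and by (\ref{pp}) paired with a fourth vector, both evaluations
satisfy
$$
[ip][jl]=[il][jp]-[ij][lp]\qquad(i<j<l<p).
$$
Both terms on the right have a smaller sum of squared differences of indices than
the left side. So repeated substitution reduces every monomial to a combination
of monomials $t\,[i_1j_1]\cdots[i_nj_n]$, where $t$ is a monomial in the $t_j$,
$i_1\leq\dots\leq i_n$ and $j_1\leq\dots\leq j_n$. It suffices to show that their
values in $C_0$, and in $E_0$, are linearly independent. The $R$-linear map
$\det(y_1,\cdot)$ sends $y_j$ to $a_{1j}$. So it is enough to prove the
independence of the corresponding products $t\,a_{i_1j_1}\cdots a_{i_nj_n}$ in $R$.

Map $R$ to the field of rational functions in variables $p_i,q_i$ by
$a_{ij}\mapsto p_iq_j-p_jq_i$. The images of the $t_j$ are algebraically
independent over the variables with indices $1,2,4,6,\dots$, since each involves
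its own variable $q_j$. In the lexicographic order with $p_1>p_2>\cdots$ above all
the $q_i$, the image of $a_{i_1j_1}\cdots a_{i_nj_n}$ has leading term
$p_{i_1}\cdots p_{i_n}q_{j_1}\cdots q_{j_n}$. This term determines both index
sequences, and independence follows. $\Box$

\medskip
To obtain a $B_0$-algebra we enlarge this pair. Grade $R$ by letting
$\deg a_{ij}$ be the number of odd integers among $i,j$. The relations (\ref{pl})
are homogeneous, and $C_0$, $E_0$ lie in degree 0. Let $R_+$ be the sum of the
components of positive degree, and put
$$
C_*=C_0\op R_+,\qquad E_*=E_0\op(R_+\op R_+)\subseteq R^2.
$$
Then $(C_*,E_*)$ is a Pl\"ucker pair, $C_*$ contains all the $a_{ij}$, and
projection to degree 0 maps this pair onto $(C_0,E_0)$. Define
$$
F=T(\fs\ot C_*)\op d(E_*,E_*)\op(U^{\ot3}\ot E_*)\subseteq R\ot D_4.
$$
Each $\delta\in d(E_*,E_*)$ preserves $E_*$ and is a derivation of $R\ot D_4$, so
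$[\delta,d(x,y)]=d(\delta x,y)+d(x,\delta y)$. By Example 1, $F$ is therefore an
invariant $B_0$-subalgebra of $R\ot D_4$.

\begin{Prop}
The algebra $A'$ of Proposition 2 is a homomorphic image of $F$.
\end{Prop}
{\bf Proof.}
Lemma 4 gives surjections $\phi:C_*\to C$ and $\psi:E_*\to E$ preserving all the
operations. They map the first and third summands of $F$ onto those of
(\ref{dec}). By (\ref{d}), $\psi\, d(x,y)=d(\psi x,\psi y)\,\psi$ on $E_*$. As
$\psi$ is onto, the rule $d(x,y)\mapsto d(\psi x,\psi y)$ defines a homomorphism
of the second summands. The resulting map $F\to A'$ commutes with $S$. It is a
homomorphism because both algebras have the multiplication table of
Proposition 2. $\Box$

\begin{Th}
Let $A$ be a finite dimensional perfect Lie algebra with triality, and let
$F\subseteq R\ot D_4$ be the invariant $B_0$-subalgebra above, which does not
depend on $A$.

1. Suppose that $A$ is generated by $A_2$. Then $L(A)$ is a trivial invariant
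ideal and $L(A/L(A))=0$. Moreover, $A$ has a trivial invariant ideal
$I\supseteq\fz(A)$ with $I_2=L(A)_2$, such that $A/I$ is a homomorphic image of
$F$ and $I/\fz(A)$ is standard.

2. Suppose that $L(A)=0$. Then $K(A)$ is a homomorphic image of $F$. In
particular, if $A$ is normal, then $A$ is a homomorphic image of $F$.
\end{Th}
{\bf Proof.}
Let $\fr$ be the radical of $A$ and $\fl$ an invariant Levi factor. Take
$T(\fs)\to\fl'$ from Lemma 3 and use the notation of the previous section. Then
$\fl'\subseteq A'$. By Proposition 1(ii), $S$ identifies $G_1,G_2,G_3$ with each
other consistently. So the action of $A^+$ on these ideals is a homomorphism
$$
\eta:A^+\to T(\Der\,G_1).
$$

1. Here $\fl\simeq A/\fr$ is generated by $\fl_2$, so $\fl'=\fl$. Then $A/A'$ is
solvable and perfect, so $A'=A$. By Proposition 1(iii),(iv) we have
$M(I)\subseteq L(M)$. By Proposition 2 the algebra $M/M(I)=M(A/I)$ has zero Lie
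centre. Hence
$$
M(I)=L(M).
$$
So $L(A)=I_2\op[I_2,A_2]_0$, which is an invariant ideal because $I$ is. As
$M(A/L(A))=M(A/I)$, we get $L(A/L(A))=0$. The algebra $M(I)=M(L(A))$ is a Lie
algebra, so $I$ and $L(A)$ are trivial by Lemma 1. By Proposition 3, $A/I$ is a
homomorphic image of $F$. Finally, $I\cap\ker\eta$ consists of the elements of
$A^+$ commuting with $G$ and $Q$, so it is $\fz(A)$. Thus $\eta$ embeds
$I/\fz(A)$ in $T(\Der\,G_1)$.

2. If $A$ is normal, apply part 1. We get $I_2=0$, so $I\subseteq A_0$ and
$[I,A_2]\subseteq I_2=0$. Hence $I=0$. This completes the proof of Theorem 1 and
of the normal case.

Now let $A$ be any perfect algebra with $L(A)=0$. The centralizer $Y$ of $A'$ is
an invariant ideal, and we claim that $M(Y)=0$. Suppose not. The radical of a
perfect algebra is nilpotent, so the chain $Y,[\fr,Y],[\fr,[\fr,Y]],\dots$ has a
last term $Y'$ with $M(Y')\neq0$. Since $A_2\subseteq\fl'+\fr$, we have
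$[A_2,Y']\subseteq[\fr,Y']$. So $M(Y')$ annihilates $M$ and lies in $L(M)=0$, a
contradiction.

The kernel of $\eta$ lies in $Z$. By Proposition 1(ii), $M(\ker\eta)$ commutes
with $Q$ as well as with $G$, so it lies in $M(Y)=0$. Thus $M(A^+)$ embeds in
$M(T(\Der\,G_1))$ and is a Lie algebra. By Proposition 1(iv), $M(I)=0$. Hence
$K(A)\simeq K(A/I)$ by Lemma 1. This is a quotient of the subalgebra of $A/I$
generated by $(A/I)_2$, which is a homomorphic image of $F$ by Propositions 2
and 3. $\Box$

\section{Examples concerning the hypotheses.}

\begin{Ex}\rm
The equality $L(A/L(A))=0$ can fail if $A$ is not generated by $A_2$. Let
$\mathfrak m$ be the maximal ideal of $k[s,t]/(s,t)^4$, and let
$A=(\mathfrak m\ot D_4)\rtimes sl_2$, where $sl_2$ acts linearly on $s,t$ and is
fixed by $S$. This algebra is perfect, since $\mathfrak m$ has no
$sl_2$-invariants. We have $M=\mathfrak m\ot M(D_4)$. As $M(D_4)$ has zero Lie
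centre, $L(M)=\mathfrak m^2\ot M(D_4)$. So $M/L(M)$ is a non-zero algebra with
zero product, and $L(A/L(A))\neq0$.
\end{Ex}

\begin{Ex}\rm
In part 2 of Theorem 2 one cannot replace $K(A)$ by $A$, even if $A$ is generated
by $A_2$. Let $\kappa$ be the Killing form of $D_4$. Let $A$ be the semidirect
product of $D_4$ and the Heisenberg algebra $D_4s\op D_4t\op kc$ with
$[xs,yt]=\kappa(x,y)c$, where $S$ fixes $c$. Then $A$ is perfect and generated by
$A_2$, and $M=M(D_4)\ot k[s,t]/(s,t)^2$ has zero Lie centre.

Among the multilinear Lie polynomials $w(x_1,\dots,x_n;z_1,\dots,z_m)$ with
$m\geq1$ that alternate in the $x_i$ and do not vanish on $D_4$, choose one with
maximal $n$ (necessarily $n\leq28$). The polynomial
$$
\Phi=\sum_{j=0}^n(-1)^j[x_j,w(x_0,\dots,x_{j-1},x_{j+1},\dots,x_n;z_1,\dots,z_m)]
$$
alternates in $n+1$ variables. So it vanishes on $D_4$, and hence on every algebra
of type $D_4$. In $A$, substitute $x_0s$ for $x_0$, $z_1t$ for $z_1$, and elements
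of $D_4$ for the other variables. Only the term $j=0$ survives. It equals
$\kappa(x_0,w(x_1,\dots,x_n;z_1,\dots,z_m))c$, which is not always zero. So $A$ is
not of type $D_4$.
\end{Ex}

\begin{Ex}\rm
The ideal in Theorem 1 cannot always be chosen standard, even for normal $A$. By
Example 3 and Ado's theorem, $\Phi$ does not vanish on $sp_{2n}$ for large $n$.
Let $H$ be the semidirect product of such an $sp_{2n}$ with the Heisenberg algebra
of dimension $2n+1$, with centre $kc$. The algebra $A=T(H)/k(c_1+c_2+c_3)$ is
perfect and normal. Each non-zero quotient of $A$ maps onto $sp_{2n}$ as a Lie
algebra, so it is not of type $D_4$. This forces $I=A$.

Suppose that $A$ is an invariant subalgebra of some $T(H')$, and put
$B=\{b\in H'\mid b_1-b_2\in A\}$. The equality $[b_1-b_2,b'_1-b'_3]=[b,b']_1$
shows that $T([B,B])\subseteq A$ and that $B$ is a subalgebra. Since
$A_2\subseteq T(B)$ generates $A$, and $A$ is perfect, we get $A=T([B,B])$. This
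is impossible, because $\dim A=3\dim H-1$.
\end{Ex}

\end{document}
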